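\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
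\newcommand{\p}{\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\noi}{\noindent}
\newcommand{\ms}{\medskip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newcommand{\BPL}{\medskip \noindent \textbf{Proof of Lemma} }
\newcommand{\BPC}{\medskip \noindent \textbf{Proof of Claim} }
\newcommand{\BPCOR}{\medskip \noindent \textbf{Proof of Corollary} }
\newcommand{\BPP}{\medskip \noindent \textbf{Proof of Proposition} }
\newcommand{\BPT}{\medskip \noindent \textbf{Proof of Theorem} }

\numberwithin{equation}{section}

\begin{document}

\title[Higher Order $L^\infty$ Extension Problems]{Higher Order $L^\infty$ Extension Problems and the Failure of Exact Finiteness for Whitney Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} In this paper we study the problem of minimising the Lipschitz constant of $\D^m u$ among the functions on $\R^n$ with prescribed $m$-jets on a finite set. For $m\leq 1$, theorems of McShane, Wells and Le Gruyer compute the minimum by inspecting two points at a time. Hirn and Le Gruyer posed the problem of finding the corresponding formula for $m\geq 2$. We prove that for all $m,n\geq 2$ there is no such formula, and that no fixed number of points suffices. More precisely, the worst ratio $\kappa(N)$ between the minimum and its largest value on subsets of $N$ points satisfies
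\[
1+\frac{c}{(\log N)^2}\, \leq\, \kappa(N)\, \leq\, 1+\frac{C}{\log N}.
\]
Hence subsets of size $\exp(c/\sqrt{\e})$ are needed even to find the minimum up to a factor $1+\e$. In particular, functions of several variables with Lipschitz hessian admit no interpolation conditions involving boundedly many points. Our examples are trees of one-dimensional $L^\infty$ minimisers of constant energy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{section1}

In this paper we apply the structure of higher order $L^\infty$ minimisers in one dimension to the sharp form of Whitney's extension problem in several dimensions. Fix integers $n\geq 1$ and $m\geq 0$, and set $k:=m+1$. For a symmetric $k$-linear form $T$ on $\R^n$ we write
\[
T[\xi]\,:=\,T(\xi,\dots,\xi), \qquad |T|\,:=\,\max_{|\xi|=1}\big|T[\xi]\big|.
\]
The energy we minimise is the supremal functional
\begin{equation} \label{1.1}
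\E_\infty(u)\,:=\, \big\|\,|\D^k u|\,\big\|_{L^\infty(\R^n)}, \qquad u\in W^{k,\infty}_{\mathrm{loc}}(\R^n),
\end{equation}
which is the Lipschitz constant of $\D^m u$ in the operator norm. The constraints are placed on the jets $\J_a u$, that is on the Taylor polynomials of degree $m$ of $u$ at given points $a$.

\begin{definition} \label{definition1} An \emph{$m$-field} on a finite set $E\sub\R^n$ is a family $P=(P_a)_{a\in E}$ of polynomials of degree at most $m$. For $S\sub E$ and $N\geq 2$ we set
\[
\begin{split}
\Ga(P,S)\,&:=\,\inf\big\{\E_\infty(u)\ :\ \J_a u=P_a \text{ for all } a\in S\big\},\\
\Ga_N(P,E)\,&:=\,\max\big\{\Ga(P,S)\ :\ S\sub E,\ \#S\leq N\big\}.
\end{split}
\]
We denote by $\kappa_{m,n}(N)$ the least constant $\kappa$ such that $\Ga(P,E)\leq \kappa\,\Ga_N(P,E)$ for every finite $E\sub \R^n$ and every $m$-field $P$ on $E$.
\end{definition}

Whitney's extension theorem (\cite{Wh}, \cite[Chapter VI]{St}) says that $\kappa_{m,n}(2)<\infty$. In three cases it is known that pairs of points lose nothing, so that $\kappa_{m,n}(2)=1$. For $n=1$ one simply glues extensions on consecutive intervals. For $m=0$ this is McShane's theorem \cite{Mc}. For $m=1$ it is due to Wells \cite{We} and Le Gruyer \cite{LG}, who found the formula
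\begin{equation} \label{1.2}
\Ga(P,E)\,=\,2\max_{a\neq b\,\in E}\ \sup_{z\in\R^n}\frac{|P_a(z)-P_b(z)|}{|z-a|^2+|z-b|^2}.
\end{equation}
This identity leads to explicit minimal extensions \cite{ALM} and to algorithms which compute them \cite{HHM}. Two-point conditions of the same kind underlie the exact worst-case analysis of first order optimisation methods \cite{THG}. For second order methods one would need conditions for $m=2$, and these have been developed in one variable \cite{RBHG}.

Hirn and Le Gruyer \cite[Section 2]{HL} state as an open problem the extension of \eqref{1.2} to $m\geq 2$. They ask for the two-point functional which computes $\Ga$, and suggest that it should satisfy the axioms of their theory of quasi absolutely minimal extensions.

The closest results that we know of are the following. Fefferman \cite{F} proved, for a large family of $C^m$ norms, that prescribed jets can be extended with a loss of $1+\e$ once all subsets of a size depending on $\e$ can be extended. This leaves open whether the size has to grow as $\e\to0$. Fefferman and Klartag \cite{FK} showed that such a principle fails in $C^2(\R^2)$ when only \emph{values} are prescribed. That is a different phenomenon, since it occurs at the order of smoothness for which \eqref{1.2} holds. Finally, Wells \cite{We} showed that Whitney's theorem fails for $C^3$ functions on an infinite-dimensional Hilbert space, which gives no information in a prescribed finite dimension.

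We solve the problem of Hirn and Le Gruyer in the negative, in every remaining case and for any number of points. For all $m,n\geq2$ we prove that
\begin{equation} \label{1.3}
1+\frac{c}{(\log N)^2}\, \leq\, \kappa_{m,n}(N)\, \leq\, 1+\frac{C}{\log N}, \qquad N\geq 2,
\end{equation}
where $c=c(m)>0$ and $C=C(m,n)$. The new part of \eqref{1.3} is the lower bound. It shows that
\smallskip

\noi \emph{either two points determine the least energy exactly, which happens if and only if $m\leq 1$ or $n=1$, or the number of points needed to determine it up to a factor $1+\e$ grows faster than every power of $1/\e$.}
\ms

Our starting point is the work of Katzourakis and Pryer \cite{KP} on second order variational problems in $L^\infty$. They show that in one dimension a minimiser has constant energy density, while its highest derivative jumps between two values of opposite sign. Its minimality is proved by comparing integrals of the highest derivative against weights of the right sign. They also obtain singular planar solutions of the associated equation by adding functions of separate variables. For the energy $|u^{(k)}|$ the one-dimensional minimisers are perfect splines, whose extremal properties go back to \cite{Fa,G,Ka}.

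We use these minimisers as building blocks. Each one is placed on a segment of the plane, and perpendicular segments are coupled by adding the corresponding functions. The changes of sign keep the lower derivatives bounded along a long segment, so that the function can be cut off transversally with \emph{no} increase of energy. We can therefore assemble a binary tree of segments. We tune the multipliers of the one-dimensional problem so that all generations carry the same weight. The whole tree is then almost rigid. On the other hand, a random path down the tree leaves the branches occupied by any $N$ points after about $\log N$ steps, and this allows us to lower the energy.

The paper is organised as follows.

In Section \ref{section2} we recall two facts on B-splines and prove an elementary bound for the operator norm.

In Section \ref{section3} we construct the one-dimensional minimiser and compute how its energy responds to a change of the data (Theorem \ref{theorem3}).

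In Section \ref{section4} we assemble copies of it, and of its perturbations, along a tree (Proposition \ref{proposition4}).

In Section \ref{section5} we show that for $m\geq 2$ a one-sided constraint on a value can be enforced by prescribing a jet at a nearby point (Proposition \ref{proposition5}).

In Section \ref{section6} we prove the lower bound of \eqref{1.3} (Theorem \ref{theorem6}) and deduce the non-existence of interpolation conditions (Corollary \ref{corollary7}).

Finally, in Section \ref{section7} we prove the upper bound (Theorem \ref{theorem11}). The method there is Fefferman's. We do not determine which power of $\log N$ between the two in \eqref{1.3} is the correct one.

\section{Preliminaries on B-splines and on the operator norm} \label{section2}

Until the end of Section \ref{section6} we assume that $k=m+1\geq 3$. Let $t_0\leq\dots\leq t_{\ell+k}$ be knots, no three of which coincide. The associated B-splines are the divided differences
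\[
B_i(x)\,:=\,\frac{1}{(k-1)!}\,[t_i,\dots,t_{i+k}]\,(\cdot-x)_+^{k-1}, \qquad 0\leq i\leq \ell.
\]
We need the following classical properties (see \cite{dB1,dB2}).
\smallskip

\noi (i) \emph{$B_i(x)$ is continuous in $x$ and in the knots. It is positive on $(t_i,t_{i+k})$ and zero elsewhere. For $\phi\in W^{k,\infty}_{\mathrm{loc}}(\R)$ we have $\int B_i\,\phi^{(k)}=[t_i,\dots,t_{i+k}]\phi$.}
\smallskip

\noi (ii) \emph{If $i_1<\dots<i_r$ and $x_1<\dots<x_r$, then the determinant of the matrix $\big(B_{i_l}(x_j)\big)_{j,l=1}^r$ is non-negative. It is positive if all diagonal entries are positive.}
\smallskip

By mollification, the restriction of a function $u$ to any line or plane has energy at most $\E_\infty(u)$. We use this without further comment.

Points of $\R^2$ are written $z=(x,y)$. If $e$ is one of the standard basis vectors $e^1,e^2$, then $e'$ denotes the other one. The \emph{mixed derivatives} of $u$ are $\p_x^{k-i}\p_y^iu$ for $0<i<k$, and we set
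\[
\Q_e(u)\,:=\,\max\Big\{|\p_e^ku|,\,\frac12\Big\}\,+\,2k^2\,\big|\p_e^{k-1}\p_{e'}u\big|^2 .
\]

\begin{lemma} \label{lemma2} At a point where the mixed derivatives of $u$ are bounded by $2^{-k-2}$, every unit vector $\xi=(\xi_1,\xi_2)$ satisfies
\[
\big|\D^ku[\xi]\big|\,\leq\,\Q_{e^1}(u)\,\xi_1^2\,+\,\Q_{e^2}(u)\,\xi_2^2 .
\]
\end{lemma}

\BPL \ref{lemma2}. Write $\D^ku[\xi]=\sum_i\binom ki T_i\,\xi_1^{k-i}\xi_2^i$. Since $k\geq3$ and $|\xi_1|\leq 1-\xi_2^2/2$, we have
\[
\begin{split}
|T_0||\xi_1|^k\,&\leq\,\max\{|T_0|,1/2\}\,\xi_1^2\,-\,\tfrac14\xi_1^2\xi_2^2,\\
k|T_1||\xi_1|^{k-1}|\xi_2|\,&\leq\,2k^2T_1^2\,\xi_1^2\,+\,\tfrac18\xi_1^2\xi_2^2 .
\end{split}
\]
The terms with $i=k$ and $i=k-1$ are bounded symmetrically. Those with $2\leq i\leq k-2$ contribute at most $\frac14\xi_1^2\xi_2^2$. Adding up gives the result. \qed

\section{Constant energy minimisers and their perturbations in $1D$} \label{section3}

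Here we construct the function which will be carried by each segment of the tree. Let $U_k$ be the Chebyshev polynomial of the second kind. Define $f$ on $[0,1]$ by
\[
f^{(k)}(x)=\sgn U_k(2x-1),\qquad \J_0f=0 .
\]
This is the classical perfect B-spline, see \cite{Sc}. The function $\sgn U_k$ is orthogonal on $(-1,1)$ to all polynomials of degree less than $k$, and so $\J_1f=0$ as well.

Fix $M\in\N$. We extend $f$ to $[-M-1,M+1]$ by the rule $f(x+1)=(-1)^kf(x)$, and by zero to the rest of $\R$. Then $f\in W^{k,\infty}(\R)$ and $|f^{(k)}|=1$ a.e.\ on $(-M-1,M+1)$. The function $f^{(k)}$ changes sign $k$ times between consecutive integers of this interval and is constant near each integer of $[-M,M]$. Since the jet of $f$ vanishes at every integer,
\begin{equation} \label{3.1}
\big|f^{(j)}(i+y)\big|\,\leq\,\min\big\{1,|y|^{k-j}\big\},\qquad i\in\Z,\ \ y\in \R,\ \ 0\leq j< k .
\end{equation}
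These bounds do not depend on $M$. The main result of this section is:

\begin{theorem}[A minimiser with prescribed multipliers] \label{theorem3} There exist a finite set $\mT$ with $\{-M,0,M\}\subsetneq\mT\sub(-M-1,M+1)$, non-zero numbers $(q_t)_{t\in\mT}$ and constants $A,C,\de_0>0$ with the following properties.
\smallskip

\noi \emph{(a)} $f^{(k)}$ is constant near each point of $\mT$, and
\[
|q_0|=1,\qquad |q_{-M}|+|q_M|=2^k.
\]

\noi \emph{(b)} For every $\phi\in W^{k,\infty}(-M-1,M+1)$,
\[
\sum_{t\in\mT}q_t\,\big(\phi(t)-f(t)\big)\,\leq\,A\big(\|\phi^{(k)}\|_{L^\infty}-1\big).
\]

\noi \emph{(c)} For every $d\in\R^{\mT}$ with $|d|\leq\de_0$ there is $g\in W^{k,\infty}(\R)$, supported in $[-M-2,M+2]$, such that $g(t)=f(t)+d_t$ for $t\in\mT$ and
\[
\|g^{(k)}\|_{L^\infty}\,\leq\,1+\frac1A\sum_{t\in\mT}q_td_t+C|d|^2,\qquad \|g-f\|_{C^{k-1}}\,\leq\,C|d| .
\]
Moreover, on each interval $(t-\de_0,t+\de_0)$ with $t\in\mT$, the function $g-f$ is a polynomial of degree at most $k$ with coefficients bounded by $C|d|$.
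\end{theorem}

\BPT \ref{theorem3}. (a)--(b) Let $z_0<\dots<z_{\ell+1}$ be the consecutive points at which $f^{(k)}$ changes sign, where $z_0<-M<z_1$ and $z_\ell<M<z_{\ell+1}$. Choose knots
\[
z_0<t_0<t_1<\dots<t_{\ell+k}<z_{\ell+1}
\]
with $t_j\in(z_{j-1},z_j)$ for $1\leq j\leq\ell+1$. We may do this so that $t_1=-M$, $t_{\ell+1}=M$ and $t_{j_0}=0$ for some $1<j_0<\ell$. Then
\begin{equation} \label{3.2}
t_j<z_j<t_{j+k-1},\qquad 1\leq j\leq\ell .
\end{equation}
We shall move $t_{j_0+1}$ down towards $t_{j_0}$ and $t_0$ up towards $t_1$. Because $k\geq3$, the inequalities \eqref{3.2} stay true during these motions, and also in the limiting positions.

Let $\Delta_i$ be the minor of the $\ell\times(\ell+1)$ matrix $\big(B_l(z_j)\big)$, $1\leq j\leq \ell$, obtained by deleting the column of $B_i$. Its diagonal entries are of the form $B_{j-1}(z_j)$ or $B_j(z_j)$. Hence $\Delta_i>0$ by \eqref{3.2} and Section \ref{section2}. Set
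\[
s\,:=\,\sum_{i=0}^\ell(-1)^i\Delta_iB_i .
\]
Then $s(x)$ is the determinant of the values of $B_0,\dots,B_\ell$ at $x,z_1,\dots,z_\ell$. Reordering the rows shows that $(-1)^js\geq0$ on $(z_j,z_{j+1})$ for $0\leq j\leq\ell$. Therefore $sf^{(k)}$ has constant sign.

For distinct knots we let $\mT$ be the set of knots and define $q_t$ by the identity
\begin{equation} \label{3.3}
\int s\,\phi^{(k)}\,=\,\sum_{i=0}^\ell(-1)^i\Delta_i\,[t_i,\dots,t_{i+k}]\phi\,=\,\sum_{t\in\mT}q_t\,\phi(t).
\end{equation}
The coefficient of $\phi(t_j)$ in the $i$th divided difference has the sign $(-1)^{i+k-j}$. Thus there is no cancellation, and
\begin{equation} \label{3.4}
|q_{t_j}|\,=\sum_{\substack{0\leq i\leq \ell\\ i\leq j\leq i+k}}\Delta_i\prod_{\substack{i\leq l\leq i+k\\ l\neq j}}\frac1{|t_j-t_l|}\,>\,0 .
\end{equation}

Consider the ratio $(|q_{-M}|+|q_M|)/|q_0|$. As $t_{j_0+1}\downarrow0$ the minors have positive limits, so by \eqref{3.4} the ratio tends to $0$. Fix $t_{j_0+1}\in(0,z_{j_0})$ for which it is less than $2^k$. As $t_0\uparrow-M$ the ratio tends to $\infty$ for the same reason. Hence it equals $2^k$ for some $t_0\in(z_0,-M)$, which we fix. None of the knots is one of the $z_j$.

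Finally we multiply $s$ and $q$ by a common constant so that $|q_0|=1$ and $sf^{(k)}=|s|$. This gives (a). With $A:=\int|s|>0$, we get (b) from \eqref{3.3}.
\smallskip

\noi (c) Let $\iota_j=\pm2$ be the jump of $f^{(k)}$ at $z_j$. For $\zeta\in\R^\ell$ near $\bar z=(z_1,\dots,z_\ell)$ set
\[
f_\zeta(x)\,:=\,f(x)+\frac{1}{k!}\sum_{j=1}^\ell\iota_j\Big((x-\zeta_j)_+^k-(x-z_j)_+^k\Big).
\]
This moves the changes of sign to the points $\zeta_j$, and $|f_\zeta^{(k)}|=|f^{(k)}|$ a.e. For $\la\in\R$ and a polynomial $\Pi$ of degree less than $k$, consider
\[
\Phi(\la,\zeta,\Pi)\,:=\,\big(\la f_\zeta+\Pi-f\big)\big|_{\mT} .
\]
This is a map between spaces of dimension $\ell+k+1$. It is smooth near $(1,\bar z,0)$ and vanishes there. The range of its differential at that point is spanned by the restrictions to $\mT$ of the polynomials of degree less than $k$, of the functions $(\cdot-z_j)_+^{k-1}$, and of $f$.

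Suppose that a linear functional on $\R^\mT$ annihilates this range. Since it annihilates the polynomials, it has the form $\sum_i b_i[t_i,\dots,t_{i+k}]$. Since it annihilates the truncated powers, $\sum_i b_iB_i(z_j)=0$ for $1\leq j\leq \ell$. This system has rank $\ell$, so the functional is a multiple of \eqref{3.3}. But \eqref{3.3} takes the value $A\neq0$ on $f$, and so the functional is zero.

By the inverse function theorem, for small $d$ the equation $\Phi=d$ has a solution within distance $C|d|$ of $(1,\bar z,0)$. The differential of $\sum_t q_t\Phi_t$ at that point is $A\,d\la$, whence
\[
\la\,=\,1+\frac1A\sum_{t\in\mT}q_td_t+O(|d|^2).
\]
Let $g:=\chi\,(\la f_\zeta+\Pi)$, where $\chi\in C^\infty_c(-M-2,M+2)$ equals $1$ on $[-M-1,M+1]$. On the latter interval $|g^{(k)}|=\la$ a.e. On each side of it, $\la f_\zeta+\Pi$ is a polynomial with coefficients $O(|d|)$, so there $|g^{(k)}|\leq C|d|\leq \la$. The remaining assertions follow from the formula for $f_\zeta$, once $\de_0$ is small. \qed

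\section{Assembling one-dimensional minimisers along a tree} \label{section4}

In this section we extend $f$ and its perturbations to the plane. Let $W$ be a large integer and apply Theorem \ref{theorem3} with $M:=4W$. We write $C_0$ for constants which depend on $k$ but not on $W$. The transversal profile is
\[
\al(y):=\exp\Big(-\frac{y^2}{W^2-y^2}\Big)\ \text{ for }|y|<W,\qquad \al(y):=0\ \text{ otherwise}.
\]
It is smooth, $\al(0)=1$, and for $|y|\leq W$ and $j\leq k$,
\begin{equation} \label{4.1}
0\leq\al(y)\leq1-\frac{y^2}{W^2},\qquad|\al'(y)|\leq\frac{C_0|y|}{W^2},\qquad|\al^{(j)}(y)|\leq\frac{C_0}{W^j}.
\end{equation}

The tree is indexed by the finite words $w$ in the letters $+$ and $-$, whose length we denote by $|w|$. The children of $w$ are $w+$ and $w-$, and its \emph{neighbours} are its children and its parent. We define scales, directions, centres and signs by $r_w:=2^{-|w|}$, $e_\emptyset:=e^1$, $c_\emptyset:=0$, $\e_\emptyset:=1$ and
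\[
e_{w\pm}:=e_w',\qquad c_{w\pm}:=c_w\pm Mr_we_w,\qquad\e_{w\pm}:=-\sgn(q_0q_{\pm M})\,\e_w .
\]
The \emph{$w$-coordinates} of the point $c_w+r_w(xe_w+ye_w')$ are $(x,y)$. For a function $u$ on $\R^2$ we write
\[
u_w(x,y)\,:=\,\e_w\,r_w^{-k}\,u\big(c_w+r_w(xe_w+ye_w')\big).
\]
This rescaling preserves $|\D^ku|$, and
\begin{equation} \label{4.2}
u_{w\pm}(0,0)\,=\,-\sgn(q_0q_{\pm M})\,2^k\,u_w(\pm M,0).
\end{equation}

Let $R_w$ be the rectangle $\{|x|\leq M+2,\,|y|\leq W\}$ in $w$-coordinates. Its \emph{axis} is its intersection with $\{y=0\}$. Two different rectangles meet only if their words are neighbours. To see this, note that $R_w$ lies in the box $K_w:=\{|x|\leq3M/2,\,|y|\leq3M/4\}$. In $w$-coordinates,
\[
K_{w\pm}=\big\{|x\mp M|\leq3M/8,\ |y|\leq3M/4\big\},
\]
so these two boxes are disjoint subsets of $K_w$. The boxes of the grandchildren of $w$ lie in $\{|y|\geq5M/16\}$, and hence they miss $R_w$. In particular, a point belongs to at most two rectangles, and these are perpendicular.

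Let $\mA$ be a finite set of words which contains $\emptyset$ and the parent of each of its other elements. Let $\la\in[1/2,1]$ and $\de\in[0,1]$. Suppose that $g^w\in W^{k,\infty}(\R)$, $w\in\mA$, are supported in $[-M-2,M+2]$ and satisfy
\begin{gather}
\|(g^w)^{(k)}\|_{L^\infty}\leq\la,\qquad\|g^w-f\|_{C^{k-1}}\leq\de, \label{4.3}\\
g^{w\pm}(0)=-\sgn(q_0q_{\pm M})\,2^k\,g^w(\pm M)\quad\text{whenever }w\pm\in\mA. \label{4.4}
\end{gather}
We define $G:=\sum_{w\in\mA}G^w$, where $G^\emptyset(x,y):=g^\emptyset(x)\al(y)$ and, for $w\neq\emptyset$,
\begin{equation} \label{4.5}
(G^w)_w(x,y)\,:=\,\Big(g^w(x)-g^w(0)\,\al(x/2)\Big)\,\al(y).
\end{equation}
Each $G^w$ is supported in $R_w$.

\begin{proposition}[The energy of the assembled function] \label{proposition4} Let $0<\eta\leq2^{-k-2}$. If $W$ is large enough, depending only on $k$ and $\eta$, then the following hold.
\smallskip

\noi \emph{(a)} $G_w(x,0)=g^w(x)$ for $w\in\mA$ and $|x|\leq M+2$.
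\smallskip

\noi \emph{(b)} The mixed derivatives of $G$ are bounded by $\eta$.
\smallskip

\noi \emph{(c)} For $w\in\mA$, at a.e.\ point of $R_w$, with $w$-coordinates $(x,y)$,
\[
\Q_{e_w}(G)\,\leq\,\max\Big\{\la+\de^2-\frac{y^2}{4W^2},\ \frac34\Big\}.
\]
Also, $\Q_e(G)\leq3/4$ a.e.\ outside the rectangles $R_w$ with $w\in\mA$ and $e_w=e$.
\smallskip

\noi \emph{(d)} $\E_\infty(G)\leq\max\{\la+\de^2,\,3/4\}$.
\end{proposition}

\BPP \ref{proposition4}. (a) We claim that on $R_w$
\begin{equation} \label{4.6}
G_w(x,y)\,=\,g^w(x)\al(y)+\sum\psi(y)\be(x),\qquad\psi=\tilde\psi-\tilde\psi(0)\al,
\end{equation}
with one term for each neighbour of $w$ in $\mA$. The coordinates of a child $w\pm$ are $(2y,2(x\mp M))$. So by \eqref{4.5} it contributes a term of this form, with
\[
\tilde\psi(y)=\e_w\e_{w\pm}\,2^{-k}g^{w\pm}(2y),\qquad\be(x)=\al\big(2(x\mp M)\big).
\]
If $w=\hat w\pm$, the coordinates of the parent $\hat w$ are $(\pm M+y/2,\,x/2)$. Since $M-W/2>2W$, the subtracted term in $G^{\hat w}$ vanishes on $R_w$. Hence the parent contributes $\tilde\psi(y)\be(x)$, with
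\[
\tilde\psi(y)=\e_w\e_{\hat w}\,2^kg^{\hat w}(\pm M+y/2),\qquad\be(x)=\al(x/2).
\]
By \eqref{4.4} we have $\tilde\psi(0)=g^w(0)$. The subtracted term in $G^w$ therefore completes this contribution to $\psi\be$, which proves \eqref{4.6}. As $\psi(0)=0$, (a) follows.
\smallskip

\noi (b) By \eqref{3.1}, \eqref{4.1} and \eqref{4.3}, every derivative of order $k$ of $(G^w)_w$ which involves at least one differentiation in $y$ is bounded by $C_0/W$. At most two of the $G^w$ overlap. For large $W$ this proves (b), and also the last assertion of (c).
\smallskip

\noi (c) Since $0$ and $\pm M$ are integers, \eqref{3.1} and \eqref{4.3} give
\[
|\psi'(y)|\leq C_0(|y|+\de),\qquad|\psi(y)|\leq C_0(y^2+\de|y|).
\]
Using \eqref{4.6}, \eqref{4.1} and $k\geq3$, we find that on $R_w$
\[
\begin{split}
|\p_x^kG_w|\,&\leq\,\la\Big(1-\frac{y^2}{W^2}\Big)+\frac{C_0}{W^3}\big(y^2+\de|y|\big),\\
|\p_x^{k-1}\p_yG_w|\,&\leq\,\frac{C_0}{W^2}\big(|y|+\de\big).
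\end{split}
\]
Consequently, for large $W$,
\[
|\p_x^kG_w|+2k^2|\p_x^{k-1}\p_yG_w|^2\,\leq\,\la-\frac{y^2}{2W^2}+\frac{C_0}{W^3}(y^2+\de^2)\,\leq\,\la+\de^2-\frac{y^2}{4W^2},
\]
and $1/2+2k^2|\p_x^{k-1}\p_yG_w|^2\leq3/4$. This proves (c).
\smallskip

\noi (d) This follows from (b), (c) and Lemma \ref{lemma2}. \qed

\section{Imposing point values by means of jets} \label{section5}

Theorem \ref{theorem3} constrains values only, whereas an $m$-field prescribes whole jets. To pass from one to the other we attach to the axis a short transversal segment on which the $k$th derivative has modulus $1$. The jet at its far end will then bound the value at its foot from one side, while the other derivatives at the foot can be changed at a quadratic cost.

\begin{proposition}[Attaching a transversal segment] \label{proposition5} There is $\eta=\eta(k)\in(0,2^{-k-2}]$ with the following property. Let $\si_0,\si\in\{-1,1\}$. Let $U$ be smooth near $0\in\R^2$, with mixed derivatives at $0$ bounded by $\eta$. Suppose that for some $c>0$, near the origin and for all unit vectors $\xi$,
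\begin{equation} \label{5.1}
\p_x^kU(x,0)=\si_0,\qquad\big|\D^kU(x,y)[\xi]\big|\,\leq\,1-c\,(y^2+\xi_2^2).
\end{equation}
Then for every small enough square $B=(-\rho,\rho)^2$ there exist $\tilde U\in W^{k,\infty}(B)$, a unit vector $v$, a number $h\in(0,\rho)$ and $C>0$ such that:
\smallskip

\noi \emph{(a)} $\tilde U=U$ on $\{y\leq0\}$ and near $\p B$. Also $|\D^k\tilde U|\leq1$ a.e., and
\[
\frac{d^k}{ds^k}\tilde U(sv)=\si,\qquad 0<s<h.
\]

\noi \emph{(b)} Let $0<\ga\leq\de$ and let $H\in C^{k+1}(\overline B)$ satisfy
\[
\|H\|_{C^{k+1}}\leq\de,\qquad\si_0\,\p_x^kH(x,0)\leq-\ga,\qquad H(0)=-\si\ga\frac{(-h)^k}{k!}.
\]
Then there is $V\in W^{k,\infty}(B)$ with $V=U+H$ near $\p B$, $\J_{hv}V=\J_{hv}\tilde U$ and $|\D^kV|\leq1-\ga+C\de^2$ a.e.
\end{proposition}

\BPP \ref{proposition5}. For a triple $\om=(z,\xi,\varsigma)\in\R^2\times\mathbb S^1\times\{-1,1\}$ we write $u\langle\om\rangle:=\varsigma\,\D^ku(z)[\xi]$. Given a unit vector $v$ and an interval $I$, we set
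\[
\begin{split}
\Sigma_0&:=\big\{\big((x,0),\pm e^1,(\pm1)^k\si_0\big):x\in\R\big\},\\
\Sigma(I)&:=\big\{\big(sv,\pm v,(\pm1)^k\si\big):s\in I\big\}.
\end{split}
\]
The constant $c>0$ may decrease from line to line. By \eqref{5.1} and continuity, for $z$ near the origin
\begin{equation} \label{5.2}
U\langle\om\rangle\,\leq\,1-c\dist(\om,\Sigma_0)^2 .
\end{equation}

\noi \emph{Step 1: the direction $v$.} On $\mathbb S^1$, the modulus of $\si_0\xi_1^k+\si\xi_2^k$ attains its maximum $1$ only at $\pm e^1$ and $\pm e^2$. These maxima are non-degenerate because $k\geq3$. Let $T$ be obtained from $\D^kU(0)$ by replacing the coefficient of $\xi_2^k$ with a number close to $\si$. For small $\eta$, the form $T$ is a small perturbation of the one above.

Hence $\si T$ has a non-degenerate local maximum at some $v$ near $e^2$. By the intermediate value theorem we may choose the new coefficient so that $T[v]=\si$. By \eqref{5.1}, the vectors $\pm e^1$ remain critical points of $T$, with values of modulus $1$. Thus $|T[\xi]|\leq1$, with equality only at the non-degenerate maxima $\pm e^1$ and $\pm v$. The smallness required of $\eta$ depends only on $k$.
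\smallskip

\noi \emph{Step 2: a smooth model.} We use orthonormal coordinates $z=sv+tv^\perp$ and look for
\[
U^*\,:=\,U+Y\frac{y^k}{k!},\qquad Y=Y_0(s)+tY_1(s)-\si Kt^2 .
\]
On the line $\{t=0\}$ we have $y=v_2s$ with $v_2>0$. By Taylor's theorem, $U(sv)-\si s^k/k!$ is a polynomial of degree less than $k$ plus $s^k$ times a smooth function. We choose the smooth function $Y_0$ to cancel the second part. Then $\p_s^kU^*=\si$ on $\{t=0\}$. The forms $\D^kU^*(0)$ and $T$ differ by a multiple of $\xi_2^k$ and agree at $v$, so they are equal.

Next let $R(s)$ be the value of $\p_t(U+Y_0y^k/k!)$ at $sv$. Since $v$ is a critical point of $T$, we have $R^{(k-1)}(0)=0$. Hence $R$ is a polynomial of degree at most $k-2$ plus $s^k$ times a smooth function, and we choose $Y_1$ to cancel the second part. Then $\p_s^{k-1}\p_tU^*=0$ on $\{t=0\}$, and so $\p_s^k\p_tU^*=0$ there too.

These identities say that the function
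\[
\Psi(s,t,\theta)\,:=\,\si\,\D^kU^*(z)\big[v\cos\theta+v^\perp\sin\theta\big]
\]
equals $1$ and has zero gradient on $\{t=\theta=0\}$. By Step 1, $\Psi_{\theta\theta}(0)<0$. The term containing $K$ is homogeneous of degree $k+2$. It adds $-2Kv_2^k$ to $\Psi_{tt}(0)$ and does not affect $\Psi_{t\theta}(0)$ or $\Psi_{\theta\theta}(0)$. We fix $K$ so large that the hessian of $\Psi$ in $(t,\theta)$ is negative definite at the origin. Then, for small $\rho$,
\begin{equation} \label{5.3}
U^*\langle\om\rangle\,\leq\,1-c\dist\big(\om,\Sigma_0\cup\Sigma(\R)\big)^2,\qquad z\in B.
\end{equation}
Indeed, for $\xi$ near $\pm v$ this is what we have just shown. For $\xi$ near $\pm e^1$ it follows from \eqref{5.2}, because $\D^k(U^*-U)[\xi]=O\big((|y|+|\xi_2|)^k\big)$ and $k\geq3$. For the other $\xi$ it follows from Step 1 by continuity.
\smallskip

\noi \emph{Step 3: cutting off in a thin layer.} Fix such a $\rho$. Take $\chi\in C_c^\infty(-\rho,\rho)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\rho/2,\rho/2]$. For $\e\in(0,1)$ choose a compactly supported $\varphi\in W^{k,\infty}(\R)$ with
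\[
\varphi(y)=\frac{y_+^k}{k!}\ \text{ for }y\leq1,\qquad|\varphi^{(k)}(y)|\leq\e\ \text{ for }y>1 .
\]
Such a function is obtained by continuing with the polynomial $\J_1(y^k/k!)$ and cutting it off on a long interval. For small $\tau>0$ we define
\[
\tilde U\,:=\,U+\chi(x)\,Y(z)\,\tau^k\varphi(y/\tau),\qquad h:=\tau/v_2 .
\]
We claim that for suitable $\e$ and $\tau$, with $\Sigma:=\Sigma_0\cup\Sigma([0,h])$,
\begin{equation} \label{5.4}
\tilde U\langle\om\rangle\,\leq\,1-c\dist(\om,\Sigma)^2\qquad\text{for a.e. }z\in B \text{ and all }\xi,\varsigma.
\end{equation}
By \eqref{5.2} we need only consider the layer $0\leq y\leq C_\e\tau$ which supports $\tilde U-U$. The $j$th derivative of $\tau^k\varphi(y/\tau)$ is bounded by $|y|^{k-j}$. So
\[
\big|\D^k(\tilde U-U)[\xi]\big|\,\leq\, C\big(|y|+|\xi_2|\big)^k,
\]
with $C$ independent of $\e$ and $\tau$. Hence there is $\mu>0$, also independent of $\e$ and $\tau$, such that \eqref{5.2} implies \eqref{5.4} when $|\xi_2|\leq\mu$ and $C_\e\tau\leq\mu$.

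Now let $|\xi_2|>\mu$. On $[-\rho/2,\rho/2]\times[0,\tau]$ we have $\tilde U=U^*$. There the distances to the line $\R v$ and to the segment $[0,h]v$ are comparable, so \eqref{5.3} applies. On the rest of the layer we use the identity
\[
\D^k\tilde U\,=\,(1-\vartheta)\,\D^kU+\vartheta\,\D^kU^*+O(C_\e\tau),\qquad\vartheta:=\chi(x)\,\varphi^{(k)}(y/\tau).
\]
If $y>\tau$, then $|\vartheta|\leq\e$ and $|\D^k\tilde U[\xi]|\leq1-c\mu^2+2\e+O(C_\e\tau)$. If $y<\tau$ and $|x|>\rho/2$, then $\vartheta\in[0,1]$. In this case, for small $\tau$, both $|\D^kU[\xi]|$ and $|\D^kU^*[\xi]|$ are at most $1-c\min\{\mu^2,\rho^2\}$. Choosing first $\e$ and then $\tau$ small, we get in both cases a uniform bound less than $1$. This proves \eqref{5.4}, and (a) follows.
\smallskip

\noi \emph{Step 4: perturbation.} Let $\phi(s):=-\si\ga(s-h)^k/k!$, so that $\phi(0)=H(0)$. Take $\chi_1\in C_c^\infty(B)$ equal to $1$ near the segment $[0,h]v$, and $\chi_2\in C_c^\infty(B\cap\{y>0\})$ equal to $1$ near $hv$. Set
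\[
H_1:=H+\chi_1\Big(\phi(y/v_2)-H\big((y/v_2)\,v\big)\Big),\qquad H_2:=H_1-\chi_2\,\J_{hv}H_1 .
\]
Then $H_1(sv)=\phi(s)$ for $s$ near $[0,h]$, so the polynomial $\J_{hv}H_1$ vanishes on $\R v$. Therefore $H_2(sv)=\phi(s)$ on $[0,h]$. Moreover $\J_{hv}H_2=0$, $\|H_2\|_{C^{k+1}}\leq C\de$, and $H_2=H$ on $\{y=0\}$ and near $\p B$.

It follows that $H_2\langle\om\rangle\leq-\ga$ for $\om\in\Sigma$ with $z\in B$. Hence $H_2\langle\om\rangle\leq-\ga+C\de\dist(\om,\Sigma)$ for all $\om$ with $z\in B$. By \eqref{5.4}, the function $V:=\tilde U+H_2$ satisfies
\[
V\langle\om\rangle\,\leq\,1-\ga+C\de\dist(\om,\Sigma)-c\dist(\om,\Sigma)^2\,\leq\,1-\ga+C\de^2 .
\]
This proves (b). \qed

\section{Failure of exact finiteness for $m$-fields} \label{section6}

We now combine the three previous sections. The principal result of the paper is:

\begin{theorem}[Lower bound for the loss on subsets of $N$ points] \label{theorem6} Let $m\geq2$. There is $c=c(m)>0$ such that, for all $n\geq2$ and $N\geq2$, there exist a finite set $E\sub\R^n$ and an $m$-field $P$ on $E$ with
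\[
\Ga_N(P,E)\,\leq\,1-\frac{2c}{(\log N)^2},\qquad\Ga(P,E)\,\geq\,1-\frac{c}{(\log N)^2}.
\]
In particular, $\kappa_{m,n}(N)\geq1+c(\log N)^{-2}$.
\end{theorem}

\begin{corollary}[Non-existence of interpolation conditions] \label{corollary7} Let $m,n,N\geq2$.
\smallskip

\noi \emph{(1)} There is no functional of $m$-fields on at most $N$ points whose maximum over the subsets of $E$ equals $\Ga(P,E)$ for all $P$ and $E$. In particular, \eqref{1.2} has no analogue for $m$-fields.
\smallskip

\noi \emph{(2)} If $\kappa_{m,n}(N)\leq1+\e$, then $N\geq\exp\big(\sqrt{c/\e}\,\big)$.
\smallskip

\noi \emph{(3)} Let $\mu<L$ be real numbers. Let $\mathcal F$ be the class of functions on $\R^n$ with $1$-Lipschitz hessian, or its subclass defined by $\mu \mathrm I\leq\D^2u\leq L\mathrm I$. Then there is a $2$-field on a finite set which has no extension in $\mathcal F$, although its restriction to any $N$ points has one.
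\end{corollary}

\begin{remark} \label{remark8} By \eqref{1.2}, the theorem is false for $m=1$. In our construction the transversal profile leaves a quadratic margin near each axis, whereas attaching a transversal segment produces an error of order $k$. The margin absorbs the error only if $k\geq3$. This is used in Proposition \ref{proposition4}(c) and in Steps 2 and 3 of Proposition \ref{proposition5}.
\end{remark}

We first construct the example for $n=2$. Take $\eta$ from Proposition \ref{proposition5} and then fix $W$ by Proposition \ref{proposition4}. From now on all constants depend only on $m$. By Theorem \ref{theorem3}(a), the numbers
\[
p_\pm:=2^{-k}|q_{\pm M}|
\]
are positive and have sum $1$. We set $\pi_\emptyset:=1$ and $\pi_{w\pm}:=p_\pm\pi_w$. The weights $\pi_w$ of each generation then have sum $1$.

Fix a depth $D\in\N$. Let $F^0$ be the function $G$ of Section \ref{section4} for $\mA=\{w:|w|<D\}$ and $g^w=f$, so that $\la=1$ and $\de=0$. Condition \eqref{4.4} holds because $f$ vanishes at the integers. Let $\mT':=\mT\setminus\{-M,0,M\}$. For $|w|<D$ and $t\in\mT'$, consider near the origin the function
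\[
U(x,y)\,:=\,F^0_w(t+x,y).
\]
It is smooth, by \eqref{4.6} and Theorem \ref{theorem3}(a). Proposition \ref{proposition4} shows that its mixed derivatives are bounded by $\eta$, that $\p_x^kU(x,0)=f^{(k)}(t)=:\si_0$, and that $\Q_{e^1}(U)\leq1-y^2/(4W^2)$. The point with $w$-coordinates $(t,0)$ lies on the axis of no neighbour of $w$. So the same proposition shows that $\Q_{e^2}(U)$ is bounded near the origin by a constant less than $1$. By Lemma \ref{lemma2}, $U$ satisfies \eqref{5.1}.

We apply Proposition \ref{proposition5} to $U$, with
\begin{equation} \label{6.1}
\si\,:=\,(-1)^{k+1}\sgn q_t .
\end{equation}
By \eqref{4.6}, only finitely many different functions $U$ occur as $D$, $w$ and $t$ vary. We may therefore use the same $\rho<1$ and the same constant $C$ for all of them. Let $B_{w,t}$ be the square $(t,0)+B$ in $w$-coordinates. We take $\rho<\de_0/2$ so small that these squares are pairwise disjoint, that $B_{w,t}\sub R_w$, and that $B_{w,t}$ meets no axis other than that of $R_w$. This is possible uniformly in $D$, since only neighbouring rectangles meet.

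Let $F$ be obtained from $F^0$ by replacing $U$ with $\tilde U$ in each $B_{w,t}$. By Propositions \ref{proposition4} and \ref{proposition5}(a),
\begin{equation} \label{6.2}
\E_\infty(F)\leq1,\qquad F_w(x,0)=f(x)\quad\text{for }|w|<D,\ |x|\leq M+2 .
\end{equation}
Let $h=h_{w,t}$ and $v=v_{w,t}$ be given by Proposition \ref{proposition5}, and let $a_{w,t}$ be the point with $w$-coordinates $(t,0)+hv$. We define
\[
E:=\big\{a_{w,t}\ :\ |w|<D,\ t\in\mT'\big\},\qquad P_a:=\J_aF\ \text{ for }a\in E .
\]

\begin{claim} \label{claim9} $\Ga(P,E)\geq1-C/D$.
\end{claim}

\BPC \ref{claim9}. Let $u$ be an extension of $P$. We may assume that $L:=\E_\infty(u)\leq1$. The function $\phi:=u-F$ has vanishing jets on $E$, and $\E_\infty(\phi)\leq2$.

Fix $w$ and $t\in\mT'$, and let $\bar\phi(s):=\phi_w\big((t,0)+sv\big)$. By Proposition \ref{proposition5}(a), $\si\bar\phi^{(k)}\leq L-1\leq0$ on $(0,h)$. Taylor's formula at $s=h$ reads
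\[
\phi_w(t,0)\,=\,\frac{(-1)^k}{(k-1)!}\int_0^hs^{k-1}\,\bar\phi^{(k)}(s)\,ds .
\]
In view of \eqref{6.1}, this gives $q_t\,\phi_w(t,0)\geq0$. Hence Theorem \ref{theorem3}(b), applied to $u_w(\cdot,0)$, and \eqref{6.2} imply
\begin{equation} \label{6.3}
q_0\,\phi_w(0,0)+q_{M}\,\phi_w(M,0)+q_{-M}\,\phi_w(-M,0)\,\leq\,A(L-1).
\end{equation}
By \eqref{4.2} and the definition of $p_\pm$,
\[
\pi_w\,q_{\pm M}\,\phi_w(\pm M,0)\,=\,-\,\pi_{w\pm}\,q_0\,\phi_{w\pm}(0,0).
\]
We multiply \eqref{6.3} by $\pi_w$ and sum over $|w|<D$. The sum telescopes, and we get
\[
q_0\,\phi_\emptyset(0,0)-\sum_{|w|=D}\pi_w\,q_0\,\phi_w(0,0)\,\leq\,DA(L-1).
\]
For $|w|\leq D$ the centre $c_w$ lies within distance $Cr_w$ of $E$. So $|\phi_w(0,0)|\leq C$ by Taylor's theorem. It follows that $DA(L-1)\geq-C$, as required. \qed

\begin{claim} \label{claim10} There is $c_1>0$, independent of $D$ and $N$, with the following property. For $\ga:=c_1(\log N)^{-2}$ and every $S\sub E$ with $\#S\leq N$, the restriction of $P$ to $S$ has a compactly supported extension $u$ with $\E_\infty(u)\leq1-\ga/2$.
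\end{claim}

\BPC \ref{claim10}. Call a word $w$ \emph{occupied} if $S$ contains a point $a_{w',t}$ for which $w'$ is $w$ or a descendant of $w$. Let $\mA$ consist of $\emptyset$ and of those children of occupied words which have length less than $D$. Then $\mA$ contains the parent of each of its non-empty words, and it has at most $2N$ words in each generation. If $a_{w,t}\in S$, then $\mA$ contains $w$ and all its neighbours of length less than $D$.

Let $\nu_w$ be the sum of $\pi_{w'}/\pi_w$ over all $w'\in\mA$ which equal $w$ or descend from $w$. Thus $\nu_w=0$ for $w\notin\mA$, and
\begin{equation} \label{6.4}
\nu_w\,=\,1+p_+\nu_{w+}+p_-\nu_{w-},\qquad w\in\mA .
\end{equation}
Let $p:=\max\{p_+,p_-\}<1$. Summing generation by generation, we obtain
\begin{equation} \label{6.5}
\nu_w\,\leq\,\sum_{j\geq0}\min\big\{1,\,2Np^j\big\}\,\leq\,C\log N .
\end{equation}

Set $\Lambda:=2A+\sum_{t\in\mT}|q_t|$. For $w\in\mA$ we define $d^w\in\R^\mT$ by
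\[
\begin{split}
d_0^w&:=-\sgn(q_0)\,\Lambda\ga\,\nu_w,\qquad d^w_{\pm M}:=\sgn(q_{\pm M})\,2^{-k}\Lambda\ga\,\nu_{w\pm},\\
d_t^w&:=\sgn(q_t)\,\ga\,h_{w,t}^k/k!\quad\text{ for }t\in\mT'.
\end{split}
\]
By \eqref{6.5} we have $|d^w|\leq C\ga\log N$. By \eqref{6.4},
\[
\sum_{t\in\mT}q_td_t^w\,\leq\,-\Lambda\ga+\ga\sum_{t\in\mT}|q_t|\,=\,-2A\ga .
\]
If $c_1$ is small, Theorem \ref{theorem3}(c) provides functions $g^w$ with $g^w=f+d^w$ on $\mT$ and
\[
\|(g^w)^{(k)}\|_{L^\infty}\,\leq\,1-2\ga+C\ga^2(\log N)^2\,\leq\,1-\ga .
\]
They satisfy \eqref{4.3} with $\la=1-\ga$ and $\de=C\ga\log N\leq 1$. They satisfy \eqref{4.4} by the choice of $d^w_0$ and $d^w_{\pm M}$. By Proposition \ref{proposition4}(d), the assembled function $G$ obeys
\begin{equation} \label{6.6}
|\D^kG|\,\leq\,1-\ga+C\ga^2(\log N)^2\quad\text{a.e.}
\end{equation}

It remains to restore the jets on $S$. Let $a_{w,t}\in S$, and define on $\overline B$
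\[
H(x,y)\,:=\,(G-F^0)_w(t+x,y).
\]
The same neighbours of $w$ appear in the formulas \eqref{4.6} for $G$ and for $F^0$. So the last assertion of Theorem \ref{theorem3}(c), used at $t$, $0$ and $\pm M$, shows that $H$ is smooth and $\|H\|_{C^{k+1}}\leq C\ga\log N$. By Proposition \ref{proposition4}(a) and \eqref{6.1},
\[
\si_0\,\p_x^kH(x,0)=\si_0\,(g^w)^{(k)}(t+x)-1\leq-\ga,\qquad H(0)=d^w_t=-\si\ga\frac{(-h)^k}{k!}.
\]
Thus Proposition \ref{proposition5}(b) applies. In $B_{w,t}$ the function $G$ is represented by $U+H$, and we replace it there by $V$.

After doing this for every point of $S$, we obtain a compactly supported $u$ with $\J_au=\J_aF=P_a$ for all $a\in S$. Since the squares are disjoint, $u$ satisfies \eqref{6.6} with a larger constant. Therefore $\E_\infty(u)\leq1-\ga+Cc_1\ga\leq1-\ga/2$, provided that $c_1$ is small. \qed

\BPT \ref{theorem6}. Let $c:=c_1/4$. For $n=2$, choose $D$ so large that $C/D\leq\ga/4$ and apply Claims \ref{claim9} and \ref{claim10}.

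For $n>2$, place $E$ in $\R^2\times\{0\}$ and regard the $P_a$ as polynomials which do not depend on the other variables. An extension on $\R^2$ gives one on $\R^n$ with the same energy. An extension on $\R^n$ restricts to one on $\R^2$ with no larger energy. So none of the numbers $\Ga(P,S)$ changes, and the theorem is proved. \qed

\BPCOR \ref{corollary7}. (1) Suppose that such a functional exists. Applying the assumed formula to a set $S$ with $\#S\leq N$, we see that its value on $S$ is at most $\Ga(P,S)$. Applying it to $E$ then gives $\Ga(P,E)\leq\Ga_N(P,E)$, which contradicts Theorem \ref{theorem6}.
\smallskip

\noi (2) This is a restatement of the lower bound for $\kappa_{m,n}(N)$.
\smallskip

\noi (3) Take $m=2$ and divide the field of Theorem \ref{theorem6} by $1-\ga/2$. It then has no extension of energy at most $1$. Its restrictions to $N$ points have such extensions, and by Claim \ref{claim10} these finitely many functions can be chosen with bounded hessians. The rescaling $u\mapsto r^3u(\cdot/r)$ preserves the energy, and for small $r$ it makes all these hessians smaller than $(L-\mu)/2$ in norm. We conclude by adding $(L+\mu)|z|^2/4$ to the rescaled field and to the extensions. \qed

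\section{An upper bound via slowly varying partitions of unity} \label{section7}

In this last section we show that the loss does decay logarithmically. The proof is an adaptation to \eqref{1.1} of the method of gentle partitions of unity of Fefferman \cite{F}. We include it in order to have the rate in our setting.

\begin{theorem}[Upper bound for the loss on subsets of $N$ points] \label{theorem11} For all $m\geq0$ and $n\geq1$ there is $C=C(m,n)$ such that $\kappa_{m,n}(N)\leq1+C/\log N$ for all $N\geq2$.
\end{theorem}

\BPT \ref{theorem11}. By Whitney's theorem we may assume that $N$ is large and that $\Ga_N(P,E)=1$. Taylor's theorem, applied to an extension from two points $a,b\in E$, gives
\begin{equation} \label{7.1}
\big|\D^j(P_a-P_b)(z)\big|\,\leq\,C\big(|z-a|+|z-b|\big)^{k-j},\qquad0\leq j\leq m .
\end{equation}
Let $d$ be the regularised distance to $E$ (\cite[Chapter VI]{St}). It is smooth on $\R^n\setminus E$, it is comparable to $\dist(\cdot,E)$, and $|\D^jd|\leq Cd^{1-j}$ for $j\leq k$.

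Fix a non-negative $\chi\in C_c^\infty(-1,1)$ whose integer translates have sum $1$. For $L\geq1$, $i\in\Z$ and $l\in\Z^n$, set
\[
\theta_{i,l}(z)\,:=\,\chi\Big(\frac{\log d(z)}{L}-i\Big)\prod_{j=1}^n\chi\big(e^{-(i+2)L}z_j-l_j\big).
\]
These functions form a partition of unity on $\R^n\setminus E$, and at most $2^{n+1}$ of their supports contain any given point. On $\supp\theta_{i,l}$ we have $e^{(i-1)L}\leq d\leq e^{(i+1)L}$. Hence
\begin{equation} \label{7.2}
|\D^j\theta_{i,l}|\,\leq\,\frac CL\,d^{-j},\qquad1\leq j\leq k .
\end{equation}

The points of $E$ which are nearest to some point of $\supp\theta_{i,l}$ lie in a ball of radius $Ce^{(i+2)L}$. Let $S_{i,l}$ be a maximal $e^{(i-1)L}$-separated set of such points. Then $\#S_{i,l}\leq Ce^{3nL}$, which is at most $N$ for $L:=(\log N)/(4n)$ and large $N$. Choose an extension $u_{i,l}$ of $P$ from $S_{i,l}$ with energy at most $1+1/L$.

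Let $z\in\supp\theta_{i,l}$ and let $a$ be a point of $E$ nearest to $z$. Some point of $S_{i,l}$ lies within distance $Cd(z)$ of $z$. So Taylor's theorem and \eqref{7.1} give
\begin{equation} \label{7.3}
\big|\D^j(u_{i,l}-P_a)(z)\big|\,\leq\,C\,d(z)^{k-j},\qquad0\leq j\leq m .
\end{equation}
Set $u:=\sum\theta_{i,l}u_{i,l}$ and differentiate the identity $u-P_a=\sum\theta_{i,l}(u_{i,l}-P_a)$. By \eqref{7.2} and \eqref{7.3},
\[
\Big|\D^ku-\sum\theta_{i,l}\,\D^ku_{i,l}\Big|\,\leq\,\frac CL\quad\text{a.e.},\qquad\big|\D^j(u-P_a)(z)\big|\,\leq\,C\,d(z)^{k-j}
\]
for $j\leq m$. The second estimate shows that $u$ extends across the finite set $E$ to a $C^m$ function with $\J_au=P_a$. The first then shows that $u\in W^{k,\infty}_{\mathrm{loc}}(\R^n)$ and $\E_\infty(u)\leq1+C/L$. This completes the proof. \qed

\begin{thebibliography}{RBHG}

\bibitem[ALM]{ALM} D. Azagra, E. Le Gruyer, C. Mudarra, \emph{Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\mathrm{conv}}$ extensions of $1$-jets in Hilbert and superreflexive spaces}, J. Funct. Anal. 274 (2018), 3003--3032.

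\bibitem[dB1]{dB1} C. de Boor, \emph{Total positivity of the spline collocation matrix}, Indiana Univ. Math. J. 25 (1976), 541--551.

\bibitem[dB2]{dB2} C. de Boor, \emph{A Practical Guide to Splines}, revised edition, Springer, 2001.

\bibitem[Fa]{Fa} J. Favard, \emph{Sur l'interpolation}, J. Math. Pures Appl. 19 (1940), 281--306.

\bibitem[F]{F} C. Fefferman, \emph{The $C^m$ norm of a function with prescribed jets I}, Rev. Mat. Iberoam. 26 (2010), 1075--1098.

\bibitem[FK]{FK} C. Fefferman, B. Klartag, \emph{An example related to Whitney extension with almost minimal $C^m$ norm}, Rev. Mat. Iberoam. 25 (2009), 423--446.

\bibitem[G]{G} G. Glaeser, \emph{Prolongement extr\'emal de fonctions diff\'erentiables d'une variable}, J. Approx. Theory 8 (1973), 249--261.

\bibitem[HHM]{HHM} A. Herbert-Voss, M. J. Hirn, F. McCollum, \emph{Computing minimal interpolants in $C^{1,1}(\R^d)$}, Rev. Mat. Iberoam. 33 (2017), 29--66; arXiv:1411.5668.

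\bibitem[HL]{HL} M. J. Hirn, E. Le Gruyer, \emph{A general theorem of existence of quasi absolutely minimal Lipschitz extensions}, Math. Ann. 359 (2014), 595--628; arXiv:1211.5700.

\bibitem[Ka]{Ka} S. Karlin, \emph{Interpolation properties of generalized perfect splines and the solutions of certain extremal problems I}, Trans. Amer. Math. Soc. 206 (1975), 25--66.

\bibitem[KP]{KP} N. Katzourakis, T. Pryer, \emph{Second order $L^\infty$ variational problems and the $\infty$-Polylaplacian}, Adv. Calc. Var. 13 (2020), 115--140; arXiv:1605.07880.

\bibitem[LG]{LG} E. Le Gruyer, \emph{Minimal Lipschitz extensions to differentiable functions defined on a Hilbert space}, Geom. Funct. Anal. 19 (2009), 1101--1118.

\bibitem[Mc]{Mc} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem[RBHG]{RBHG} A. Rubbens, N. Bousselmi, J. M. Hendrickx, F. Glineur, \emph{Performance estimation of second-order optimization methods on classes of univariate functions}, preprint, 2025.

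\bibitem[Sc]{Sc} I. J. Schoenberg, \emph{The perfect B-splines and a time-optimal control problem}, Israel J. Math. 10 (1971), 261--274.

\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[THG]{THG} A. B. Taylor, J. M. Hendrickx, F. Glineur, \emph{Smooth strongly convex interpolation and exact worst-case performance of first-order methods}, Math. Program. 161 (2017), 307--345.

\bibitem[We]{We} J. C. Wells, \emph{Differentiable functions on Banach spaces with Lipschitz derivatives}, J. Differential Geom. 8 (1973), 135--152.

\bibitem[Wh]{Wh} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\end{thebibliography}

\end{document}
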